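\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbf E}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{A short proof of the phase transition for the vacant set of a random walk on a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma(t)$ be the subgraph of a random $r$-regular graph, $r\ge3$, induced by the vertices that a random walk has not visited by step $t$. Cooper and Frieze proved that for $t\le(1-\e)t^*$ it consists of a giant component of known size and components of size $O(\log n)$, that for $t\ge(1+\e)t^*$ only the small components remain, and that in between the largest component passes through size $n^{2/3+o(1)}$. We give a short proof of this theorem. The only statistic of the walk that we estimate is the number of unvisited vertices, which we obtain from a single martingale. The only outside results used are the pairing model and the inequalities of Azuma and Cheeger.
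\end{abstract}

\section{Introduction}

Fix $r\ge3$, let $rn$ be even, and let $G_r$ be a uniformly random simple $r$-regular graph on $[n]$. Run a simple random walk $X_0,X_1,\dots$ on $G_r$ from a fixed vertex. Its \emph{vacant set} at step $t$ is $\cR(t)=[n]\setminus\{X_0,\dots,X_t\}$, and $\Gamma(t)$ is the subgraph induced by $\cR(t)$. The question is when, and how, $\Gamma(t)$ falls apart.

Probabilities refer to the graph and the walk together. We write \whp\ for ``with probability $1-o(n^{-1/5})$''. This is stronger than the convention $1-o(\log^{-K}n)$ of Cooper and Frieze \cite{CF}. All $O(\cdot)$ and $o(\cdot)$ bounds are non-random and uniform in $t$.

Put
\[
\rho=\frac{r-1}{r-2},\qquad t^*=\frac{r(r-1)\log(r-1)}{(r-2)^2}\,n,\qquad N_t=ne^{-t/(\rho n)},
\]
\[
p_t=e^{-(r-2)t/(\rho rn)}=(N_t/n)^{1-2/r}=(r-1)^{-t/t^*}.
\]
On $[0,1]$ the polynomial $q(z)=1+z+\dots+z^{r-2}$ increases from $1$ to $r-1$, with $1\le q'\le r^2$. So for $\frac1{r-1}\le p\le1$ we can define Lipschitz functions $\zeta(p),\theta(p)\in[0,1]$ by
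\[
q(\zeta(p))=1/p,\qquad \theta(p)=1-\zeta(p)^r .
\]
We prove the main theorem of \cite{CF} (Theorem 3 there).

\begin{theorem}\label{main}
Fix $0<\e<1$. There is a constant $K=K(r,\e)$ such that the following hold \whp.
\begin{enumerate}[(i)]
\item For every $t\le(1-\e)t^*$, one component of $\Gamma(t)$ has $(1+o(1))\theta(p_t)N_t=\Omega(n)$ vertices, and each of the others has at most $K\log n$.
\item For every $t\ge(1+\e)t^*$, each component of $\Gamma(t)$ has at most $K\log n$ vertices.
\item There is a time $t=(1+o(1))t^*$ at which the largest component of $\Gamma(t)$ has $\Theta(n^{2/3})$ vertices.
\end{enumerate}
\end{theorem}

Three comments on the statement are in order.
\begin{itemize}
\item In the notation of \cite{CF}, $\phi^{1/2}=\zeta^{r-1}$, so that $\theta=1-(1-p+p\phi^{1/2})^r$ and $\phi^{1/2}=(1-p+p\phi^{1/2})^{r-1}$. The preprint has $\phi$ on the left of the last equation. This is a misprint: the Molloy--Reed equation from which it is derived gives $\phi^{1/2}$. The value $\theta=1-(e^{t/(6n)}-1)^3$ stated there for $r=3$ agrees with ours.
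\item The time in (iii) is random, as it is in \cite{CF}.
\item The paper \cite{CF} has separate theorems on $G_{n,p}$ and $D_{n,p}$, and on the numbers of vertices of each degree and of tree components. We neither use nor reprove them.
\end{itemize}

\subsection{Previous work}

\v{C}ern\'y, Teixeira and Windisch \cite{CTW} located the threshold $t^*$ using random interlacements. Cooper and Frieze \cite{CF} added the size of the giant and the logarithmic bound on the other components. They show that $\Gamma(t)$ is uniform given its degree sequence. They estimate that sequence with Friedman's eigenvalue theorem, a first visit lemma, contraction of vertex sets, inclusion--exclusion and second moments. They then apply theorems of Molloy and Reed \cite{MR1,MR2} and of Hatami and Molloy \cite{HM}. The route through the degree sequence is also taken in \cite{CF2}, and by \v{C}ern\'y and Teixeira \cite{CT}, who determine the critical window. See \cite{CTnotes} for an exposition and \cite{BS,CH} for scaling limits.

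The proof below needs none of these estimates or theorems. It rests on three observations.
\begin{enumerate}[1.]
\item If edges are exposed only when the walk crosses them, the law of $\Gamma(t)$ given the history depends on just two numbers, and either one asymptotically determines the other.
\item The sum of the expected hitting times of the vacant vertices has drift exactly $-|\cR(t)|$, and is close to $\rho n|\cR(t)|$. This gives $|\cR(t)|$ and its concentration in one step.
\item A single dichotomy for the components meeting a set $S$ gives the existence, size and uniqueness of the giant and the bound on the rest. Part (iii) then follows because the walk deletes one vertex at a time.
\end{enumerate}

Several ingredients are borrowed. Building the pairing along the walk is the idea of \cite{CF}. The count of untouched vertices in Lemma \ref{cells} appears for the edge-process in \cite{CF2,Jo}, and in continuous time in Janson and Luczak \cite{JL}. Reading the size of the giant from the time at which an exploration stops is the method of \cite{MR2,JL}. The gap between small and giant sizes goes back to Karp \cite{Ka}; see Pittel \cite{Pi} for percolation on $G_r$. Lemma \ref{decay} is a linear case of the differential equation method \cite{Wo}. The matrix $Z$ and its relation to hitting times are classical \cite[Chapter 2]{AF}, and the expansion count in Lemma \ref{Zlemma} is a crude form of that of Bollob\'as \cite{Bo2}. We have not seen the second observation used before.

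\section{Uniformity}

We work in the pairing model \cite{Bo1}. Each vertex has $r$ \emph{points}, and a uniformly random pairing of the $rn$ points defines a multigraph $G$. The probability that $G$ is simple is bounded below by a positive constant, and given this event $G$ is distributed as $G_r$. It therefore suffices to prove Theorem \ref{main} for $G$. On $G$, the walk picks a uniformly random point of its current vertex and moves to the vertex holding that point's partner.

We expose a pair only when the walk first crosses it. Given the history up to step $t$, the $M(t)$ points not yet exposed are paired uniformly at random. They include all $r$ points of every vacant vertex. Call those $r|\cR(t)|$ points \emph{red} and the other unexposed points \emph{blue}. The edges of $\Gamma(t)$ are then exactly the red--red pairs. Let
\[
\hat p_t=r|\cR(t)|/M(t)
\]
be the proportion of red points. We shall only need times up to $T=\lceil2t^*\rceil=O(n)$.

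All our martingale estimates come from the next lemma.

\begin{lemma}\label{decay}
Let $(Y_j)$ be adapted to a filtration $(\cF_j)$, and let $\tau=O(n)$ be a stopping time. Suppose that for $j<\tau$,
\[
|Y_{j+1}-Y_j|\le b,\qquad |\E(Y_{j+1}\mid\cF_j)-a_jY_j|\le e_j,
\]
where $b$, $e_j$ and $a_j\in[0,1]$ are non-random. Then with probability $1-O(n^{-10})$, for all $j\le\tau$,
\[
|Y_j-a_0\cdots a_{j-1}Y_0|\le\sum_{i<j}e_i+10b\sqrt{j\log n}.
\]
\end{lemma}

\begin{proof}
Let $D_i=Y_{i+1}-\E(Y_{i+1}\mid\cF_i)$ for $i<\tau$, and $D_i=0$ otherwise. These are martingale differences with $|D_i|\le2b$. For $j\le\tau$, iterating the recursion shows that $Y_j-a_0\cdots a_{j-1}Y_0$ is within $\sum_{i<j}e_i$ of $\sum_{i<j}a_{i+1}\cdots a_{j-1}D_i$. By Azuma's inequality, this last sum exceeds $x$ in absolute value with probability at most $2e^{-x^2/(8b^2j)}$. Take $x=10b\sqrt{j\log n}$ and sum over $j$.
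\end{proof}

Consider now a uniform pairing of $M\le rn$ points, some of which are grouped into disjoint \emph{cells} of a common size $d\le r$. A cell is \emph{intact} while none of its points has been exposed. Until some stopping time $\tau$, we repeatedly select an unexposed point outside the intact cells, by any rule depending on the past, and expose its pair.

\begin{lemma}\label{cells}
Let $Y_j$ be the number of intact cells after $j$ pairs have been exposed, and let $z_j=\sqrt{1-2j/M}$. With probability $1-O(n^{-10})$,
\[
Y_j=Y_0z_j^d+O(\sqrt{j\log n})\qquad\text{for all }j\le\tau.
\]
\end{lemma}

\begin{proof}
Let $j<\tau$ and $m=M-2j\ge2$. The next partner is uniform among $m-1$ points. So $Y_j$ drops by one with probability $dY_j/(m-1)$, and otherwise does not change. Take
\[
a_j=(z_{j+1}/z_j)^d=(1-2/m)^{d/2}=1-\frac d{m-1}+O(m^{-2}).
\]
Since $Y_j\le m$, Lemma \ref{decay} applies with $b=1$ and $e_j=O(1/m)$. Finally, $\sum_{i<j}(M-2i)^{-1}\le\sum_{k=1}^j(2k)^{-1}\le\sqrt j$.
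\end{proof}

The walk up to step $T$ is such a procedure, once we condition on its choices in $[r]^T$ of which point to leave by. The cells are the $n-1$ vertices other than $X_0$, and the intact cells are the vacant vertices. Hence \whp
\begin{equation}\label{NM}
|\cR(t)|=n\left(\frac{M(t)}{rn}\right)^{r/2}+o(n)\qquad\text{for all }t\le T.
\end{equation}

\section{Vacancy counts}

In this section the multigraph is fixed. Let $P$ be the transition matrix of the walk, which is symmetric, and let $J$ be the all-ones matrix.

\begin{lemma}\label{count}
Suppose that a matrix $Z$ satisfies
\begin{equation}\label{Z}
(I-P)Z=I-\frac Jn,\quad \max_u\sum_v|Z(u,v)|=O(\log n),\quad \sum_v|Z(v,v)-\rho|=o(n).
\end{equation}
Then with probability $1-O(n^{-10})$ we have $|\cR(t)|=N_t+o(n)$ for all $t\le T$.
\end{lemma}

\begin{proof}
Define
\[
W_t=\sum_{v\in\cR(t)}\bigl(Z(v,v)-Z(X_t,v)\bigr).
\]
(Each summand is $1/n$ times the expected time to hit $v$ from $X_t$.) By the two estimates in \eqref{Z}, whatever the walk does,
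\begin{equation}\label{WR}
W_t=\rho|\cR(t)|+o(n).
\end{equation}
The summand of a vertex is zero at the moment the walk reaches it, so deleting that vertex from the sum has no effect. Therefore
\[
W_{t+1}-W_t=\sum_{v\in\cR(t)}\bigl(Z(X_t,v)-Z(X_{t+1},v)\bigr),
\]
which is $O(\log n)$. Given the past, the term for $v$ has expectation $((I-P)Z)(X_t,v)=-1/n$, because $v\ne X_t$. With \eqref{WR}, this gives
\[
\E(W_{t+1}\mid X_0,\dots,X_t)=W_t-\frac{|\cR(t)|}n=\Bigl(1-\frac1{\rho n}\Bigr)W_t+o(1).
\]
By Lemma \ref{decay}, with the stated probability, $W_t=(1-\frac1{\rho n})^tW_0+o(n)$ for all $t\le T$. Now apply \eqref{WR} at times $0$ and $t$.
\end{proof}

\section{The evolution of $\Gamma(t)$}

\subsection{Estimates of $Z$}

We use Cheeger's inequality in the following form \cite{SJ}. If $P$ is symmetric and stochastic, and $\sum_{u\in S,v\notin S}P(u,v)\ge\Phi|S|$ whenever $|S|\le n/2$, then the second largest eigenvalue of $P$ is at most $1-\Phi^2/2$.

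\begin{lemma}\label{Zlemma}
The random multigraph $G$ has, \whp, a matrix $Z$ satisfying \eqref{Z}.
\end{lemma}

\begin{proof}
\emph{Expansion.} Fix $0<\alpha\le1/3$ so small that $(er/\alpha)^\alpha\le2^{1/12}$. Suppose that a set $S$ of $k\le n/2$ vertices has at most $\alpha k$ points paired outside $S$. Given $S$, there are at most $(er/\alpha)^{\alpha k}\le(n/k)^{k/12}$ choices for these points. The other $2l$ points of $S$ are paired among themselves, which has probability
\[
\prod_{i<l}\frac{2l-1-2i}{rn-1-2i}\le\binom{rn/2}{l}^{-1}.
\]
Since $k/3\le l-k\le(r/2-1)k$, we have
\[
\binom{rn/2}{l}\ge\binom nk\binom{(r/2-1)n}{l-k}\ge\binom nk\Bigl(\frac nk\Bigr)^{k/3}.
\]
So such an $S$ exists with probability at most $\sum_{k\le n/2}(k/n)^{k/4}=O(n^{-1/4})$. If there is none, Cheeger's inequality applies with $\Phi=\alpha/r$. The lazy matrix $Q=(I+P)/2$ then has all eigenvalues but one in $[0,\lambda]$, for a constant $\lambda<1$.

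\emph{Short cycles.} Let $\ell=\lfloor\frac18\log_rn\rfloor$. Call $v$ \emph{nice} if the edges meeting the ball of radius $\ell$ around $v$ form a tree. Exposing these edges breadth first takes $O(r^\ell)$ pairs, and each closes a cycle with probability $O(r^\ell/n)$. So $v$ fails to be nice with probability $O(n^{-3/4})$. By Markov's inequality, \whp\ all but $\sqrt n$ vertices are nice.

\emph{The matrix.} Assume both properties, and set
\[
Z=\frac12\sum_{s\ge0}\Bigl(Q^s-\frac Jn\Bigr).
\]
The $s$th term has operator norm at most $\lambda^s$, so the series converges and $Z(v,v)=O(1)$ for all $v$. Since $I-P=2(I-Q)$, the identity in \eqref{Z} follows by telescoping. Each row of $Q^s-J/n$ has absolute sum at most $\min(2,\sqrt n\lambda^s)$, and summing over $s$ gives the first estimate.

The simple walk on the infinite $r$-regular tree returns to its start with probability $1/(r-1)$, by gambler's ruin. Its expected number of visits to the start is therefore $\rho$, and that of the lazy walk is $2\rho$. If $v$ is nice, then $Q^s(v,v)$ equals the lazy return probability on the tree for all $s\le\ell$. Hence, uniformly over nice $v$,
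\[
Z(v,v)=\frac12\sum_{s\le\ell}Q^s(v,v)+O(\ell/n+\lambda^\ell)=\rho+o(1).
\]
This gives the second estimate.
\end{proof}

Lemmas \ref{count} and \ref{Zlemma}, together with \eqref{NM}, show that \whp, for all $t\le T$,
\begin{equation}\label{typical}
|\cR(t)|=N_t+o(n),\qquad \hat p_t=(N_t/n)^{1-2/r}+o(1)=p_t+o(1).
\end{equation}
Here we used $N_T=\Omega(n)$. This is all we need to know about the walk.

\subsection{The components meeting a given set}

Fix $t$ and condition on the history up to step $t$. Write $N=|\cR(t)|$, $M=M(t)$ and $p=\hat p_t$, so that $rN=pM$. For $S\subseteq\cR(t)$, let $C(S)$ be the set of vertices in the components of $\Gamma(t)$ that meet $S$.

\begin{lemma}\label{gap}
For each $\eta>0$ there is $K=K(r,\eta)$ with the following property. Suppose that $N\ge\eta n$, and fix $S\subseteq\cR(t)$ with $1\le|S|\le\sqrt n$. Then with conditional probability $1-O(n^{-10})$:
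\begin{enumerate}[(a)]
\item if $(r-1)p\le1-\eta$ and $|S|=1$, then $|C(S)|\le K\log n$;
\item if $(r-1)p\ge1+\eta$, then either $|C(S)|\le K\log n$ or $|C(S)|=\theta(p)N+o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Declare the vertices of $S$ \emph{reached}, and call the unexposed points of reached vertices \emph{active}. While there is an active point, expose its pair. If the partner is red, its vertex becomes reached. The process stops after some number $\tau\ge1$ of steps, and the reached set is then $C(S)$. Every point of $C(S)$ has been exposed, so $|C(S)|\le2\tau/r\le\tau$.

After $j$ steps, let there be $U_j$ unreached vacant vertices, $B_j$ unexposed blue points and $A_j$ active points. Apply Lemma \ref{cells} twice, taking as cells first the vertices of $\cR(t)\setminus S$ and then the single blue points. With probability $1-O(n^{-10})$, for all $j\le\tau$,
\begin{equation}\label{UB}
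U_j=(N-|S|)z_j^r+O(\sqrt{j\log n}),\qquad B_j=(1-p)Mz_j+O(\sqrt{j\log n}).
\end{equation}
The rest of the proof is deterministic. We have $A_j=Mz_j^2-rU_j-B_j$, and
\[
z^2-pz^r-(1-p)z=z(1-z)\bigl(pq(z)-1\bigr),\qquad M(1-z_j)=\frac{2j}{1+z_j}.
\]
Consequently
\begin{equation}\label{A}
A_j=jf(z_j)+r|S|z_j^r+O(\sqrt{j\log n}),\qquad f(z)=\frac{2z}{1+z}\bigl(pq(z)-1\bigr).
\end{equation}
Recall that $A_j\ge0$ for $j\le\tau$, that $A_\tau=0$, and that $M\ge rN=\Omega(n)$.

(a) Let $j=\lceil K\log n\rceil$. Then $z_j=1-o(1)$, so $f(z_j)\le-\eta/2$. For large $K$, the right side of \eqref{A} is negative. Hence $\tau<j$.

(b) Write $\zeta=\zeta(p)$ and $\delta=n^{-1/10}$. Since $q(1)-q(\zeta)\ge\eta$, we have $1-\zeta\ge\eta/r^2$. Since $q'\ge1$ and $p\ge1/r$, the function $f(z)$ has the sign of $z-\zeta$ on $(0,1]$, and
\[
|f(z)|\ge z|z-\zeta|/r .
\]
There are three cases.

\emph{Case 1: $z_\tau\ge\zeta+\delta$.} Here $f(z_\tau)\ge\delta^2/r$. Putting $A_\tau=0$ in \eqref{A} and dropping the non-negative middle term gives
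\begin{equation}\label{tau}
\tau=O\bigl(f(z_\tau)^{-2}\log n\bigr).
\end{equation}
Thus $\tau=O(n^{2/5}\log n)$, and so $z_\tau=1-o(1)$. It follows that $f(z_\tau)=f(1)+o(1)\ge\eta/2$. A second use of \eqref{tau} gives $\tau=O(\log n)$, which is the first alternative.

\emph{Case 2: $z_\tau\le\zeta-2\delta$.} Then $\zeta\ge2\delta$. The sequence $z_j$ decreases from $1$ in steps of at most $\sqrt{2/M}=o(\delta)$, so some $j\le\tau$ has $\zeta-\delta\le z_j\le\zeta-\delta/2$. For this $j$ we have $f(z_j)\le-\delta^2/(2r)$ and $j\ge M(1-\zeta)/2=\Omega(n)$. Then \eqref{A} gives $A_j\le-\Omega(n^{4/5})+O(\sqrt{n\log n})<0$. So this case cannot occur.

\emph{Case 3: $\zeta-2\delta<z_\tau<\zeta+\delta$.} By \eqref{UB}, $|C(S)|=N-U_\tau=(1-\zeta^r)N+o(n)$, which is the second alternative.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose a constant $\eta>0$ such that $N_T\ge2\eta n$, $(r-1)^\e\ge1+2\eta$ and $(r-1)^{-\e}\le1-2\eta$. For each $t\le T$, whether \eqref{typical} holds at time $t$ is decided by the history up to $t$. Whenever it holds, apply Lemma \ref{gap} to every single vacant vertex, to every pair of vacant vertices, and to the set $S_0$ of the $\lfloor\sqrt n\rfloor$ vacant vertices with the smallest labels. There are $O(n^3)$ applications in all. So \whp\ \eqref{typical} holds for all $t\le T$ and none of the applications fails. We assume this from now on.

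(i) Let $t\le(1-\e)t^*$. Then $(r-1)\hat p_t\ge1+\eta$, and by \eqref{typical} the second alternative in Lemma \ref{gap}(b) reads $|C(S)|=g+o(n)$, where $g=\theta(p_t)N_t=\Omega(n)$. Call a component \emph{large} if it has more than $K\log n$ vertices.

Taking $|S|=1$ shows that every large component has $g+o(n)$ vertices. There cannot be two of them, since a pair $S$ with one vertex in each would have $|C(S)|=2g+o(n)$. Finally, $|C(S_0)|\ge|S_0|>K\log n$, so $|C(S_0)|=g+o(n)$. As $C(S_0)$ is a union of at most $\sqrt n$ components, one of them is large.

(ii) At $t=\lceil(1+\e)t^*\rceil$ we have $(r-1)\hat p_t\le1-\eta$, so by Lemma \ref{gap}(a) no component is large. Every later $\Gamma(t')$ is a subgraph of $\Gamma(t)$.

(iii) Let $L(t)$ be the size of the largest component of $\Gamma(t)$, and let $\sigma$ be the first time at which $L(\sigma)\le n^{2/3}$. By (i) and (ii), $(1-\e)t^*<\sigma\le\lceil(1+\e)t^*\rceil$. One step of the walk deletes at most one vertex, and this splits a component into at most $r$ pieces. Hence
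\[
n^{2/3}\ge L(\sigma)\ge\frac{L(\sigma-1)-1}{r}>\frac{n^{2/3}-1}{r}.
\]
The definition of $\sigma$ does not involve $\e$. For each fixed $\e$, the bounds on $\sigma$ and $L(\sigma)$ fail with probability at most $\e n^{-1/5}$ once $n$ is large enough. Letting $\e\to0$ sufficiently slowly with $n$ gives $\sigma=(1+o(1))t^*$ \whp. \qed

\end{document}
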